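\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\lpar}{\overleftarrow{\partial}}
\newcommand{\rpar}{\overrightarrow{\partial}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\R}{\mathbb R}

\title{Global Dynamics and the Odd Poisson Bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the necessary and sufficient condition under which a system that is Hamiltonian in an even Poisson bracket is also Hamiltonian in a non-degenerate odd one. The proof rests on a unique normal form for a pair of brackets of opposite parity. The condition is made explicit near equilibria, on the whole phase space, and for Witten's mechanics with an arbitrary superpotential.
\end{abstract}

\section{INTRODUCTION}

A phase superspace can carry Poisson brackets of two kinds. The even bracket pairs variables of equal Grassmann parity and governs the usual classical mechanics of bosons and fermions. The odd bracket, which goes back to Buttin \cite{but}, pairs variables of opposite parity. It is best known from the Batalin--Vilkovisky formalism \cite{bv}, but it also defines a mechanics of its own \cite{l}. It is natural to ask when the two mechanics describe the same motion, that is, when the equations
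\begin{equation}\label{main}
\dot A=\{A,H\}_0=\{A,\bar H\}_1\qquad\text{for all functions }A
\end{equation}
can be solved for a non-degenerate odd bracket and an odd Hamiltonian $\bar H$. We call a solution an \emph{odd formulation} of the system.

Volkov, Pashnev, Soroka and Tkach \cite{vpst} found one for Witten's supersymmetric mechanics \cite{w}. Soroka then solved (\ref{main}) for any system with $2n$ even and $2n$ odd phase variables \cite{s}; see Section 2.2 of the review \cite{rev}. His solution uses coordinates that include the time and the energy. Such coordinates exist near a regular point of the flow. They do not exist near an equilibrium or around a periodic trajectory, so the solution is local.

Later work concerned the geometry of the pair of brackets. Khudaverdian \cite{kh} proved that the transformations preserving both brackets form a finite-dimensional supergroup (we rely on the accounts in \cite{kn2,kp}). Khudaverdian and Nersessian studied the flat pair \cite{kn1} and pairs built from K\"ahler potentials \cite{kn2}, for which they found that the bi-Hamiltonian fields are lifts of Killing vectors. Nersessian \cite{n} showed that every Hamiltonian Killing vector gives a solution of (\ref{main}) on the odd tangent bundle. Each bracket separately has a global normal form, due to Rothstein \cite{r} and Schwarz \cite{sch}, but the map to that form is not unique. To our knowledge, no necessary and sufficient condition for (\ref{main}) has been given.

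Here we give such a condition, valid on any domain. We first prove that the even bracket selects a unique Darboux form of the odd one (Theorem 1). This is analogous to Koszul's theorem that a connection selects a splitting of a supermanifold \cite{kos}. It follows that a system has an odd formulation exactly when it is isomorphic to the cotangent lift of its own bosonic part (Theorem 2). Thus the dynamics constructed in \cite{n} is the only possible one. Near an equilibrium the condition means that the system can be linearized, with similar bosonic and fermionic matrices (Theorem 3). For the standard positive fermionic bracket, a global odd formulation forces the flow either to be proper or to come from a torus action, and we find exactly which such flows occur (Theorem 4). For Witten's mechanics we list all admissible superpotentials; the only polynomial ones are linear (Theorem 5). Finally, we obtain the sharp bound in Khudaverdian's finiteness theorem (Theorem 6).

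\section{GEOMETRIC ASPECT OF THE PAIR OF BRACKETS}

\subsection{Properties of the two brackets}

We begin with notation and standard facts. Let $\cM$ be a real smooth supermanifold of dimension $(m|m)$ with body $M$ and structure sheaf $\cO$. No external Grassmann constants are used. Let $\cJ$ be the ideal generated by the odd functions. The sheaf $\cJ/\cJ^2$ consists of the sections of a vector bundle $F$ over $M$, the bundle of fermions.

Modulo $\cJ$, an even Poisson bracket gives a Poisson tensor $\Pi$ on $M$ and a symmetric form
\[
g(\xi,\eta)=\{\xi,\eta\}_0 \bmod \cJ
\]
on $F$. \emph{We always assume that $g$ is non-degenerate.} This holds for every non-degenerate even bracket, but $\Pi$ is allowed to be degenerate unless stated otherwise. The basic example is
\begin{equation}\label{even}
\{A,B\}_0=A\big(\lpar_{q^a}\rpar_{p_a}-\lpar_{p_a}\rpar_{q^a}
+\lpar_{\theta_\alpha}\rpar_{\theta_\alpha}\big)B ,
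\end{equation}
where $g$ is definite. In \cite{rev} the last term carries a factor $-i$, which reflects a different convention for complex conjugation.

All odd brackets below are non-degenerate. By the Darboux theorem \cite{l,kh2}, every point has coordinates $x^i,\theta_i$ in which
\begin{equation}\label{odd}
\{A,B\}_1=A\big(\lpar_{x^i}\rpar_{\theta_i}-\lpar_{\theta_i}\rpar_{x^i}\big)B .
\end{equation}
If $\theta_i$ is identified with $\partial_i=\partial/\partial x^i$, functions become multivector fields and (\ref{odd}) becomes the Schouten bracket. We denote the sheaf of multivector fields by $\cV=\bigoplus_k\cV^k$; these are the functions on the odd cotangent bundle of $M$. We write $\partial^i$ for the left derivative in $\theta_i$, so that $\{x^i,A\}_1=\partial^iA$. Terms of degree at least $k$ in $\theta$ are denoted by $O(k)$.

A \emph{splitting} is an isomorphism $\sigma:\cO\to\cV$ of sheaves of superalgebras that induces the identity on the functions on $M$. It is a \emph{Darboux splitting} if it carries the given odd bracket into (\ref{odd}). Darboux splittings exist locally. All of them induce the same isomorphism
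\begin{equation}\label{iso}
F\to TM,\qquad \xi\mapsto\{\,\cdot\,,\xi\}_1\bmod\cJ .
\end{equation}
Through (\ref{iso}) the form $g$ becomes a pseudo-Riemannian metric $g_{ij}$ on $M$. Let $\nabla$ be its Levi-Civita connection, with $\nabla_r\theta_j=\Gamma^s_{rj}\theta_s$.

An operation on $\cV$ has \emph{weight} $r$ if it raises the total degree in $\theta$ by $r$. In a Darboux splitting the even bracket, which we also denote by $b$, is a sum $b_{-2}+b_0+b_2+\dots$ of terms of even weight. Its lowest term is
\begin{equation}\label{low}
b_{-2}(A,B)=A\,\lpar_{\theta_i}\,g_{ij}(x)\,\rpar_{\theta_j}B .
\end{equation}

\subsection{Gauge freedom of the Darboux form}

Let us compare two different Darboux splittings $\sigma$ and $\sigma'$ over the same open set. The automorphism $\tau=\sigma'\sigma^{-1}$ of $\cV$ preserves parity and the bracket (\ref{odd}). By (\ref{iso}), its part of weight zero is the identity. Hence
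\begin{equation}\label{tau}
\tau=1+Y+(\text{weights}\ge 2k+2),
\end{equation}
where $Y\ne0$ has some weight $2k\ge2$. This $Y$ is a derivation of the product and of (\ref{odd}). We claim that
\begin{equation}\label{Y}
Y=Y_\chi:=\{\,\cdot\,,\chi\}_1\qquad\text{for a unique }\chi\in\cV^{2k+1}.
\end{equation}

Put $y^i=Yx^i$. Applying $Y$ to $\{x^i,x^j\}_1=0$ gives $\partial^jy^i+\partial^iy^j=0$. So the function $\chi=\theta_jy^j/(2k+1)$ satisfies
\[
(2k+1)\,\partial^i\chi=y^i-\theta_j\partial^iy^j=y^i+\theta_j\partial^jy^i=(2k+1)\,y^i .
\]
The derivation $Y'=Y-Y_\chi$ therefore kills all $x^i$. Applying it to $\{x^i,\theta_j\}_1=\delta^i_j$ gives $\partial^i(Y'\theta_j)=0$. Since $Y'\theta_j$ has positive degree, $Y'=0$. The equations $\partial^i\chi=y^i$ determine $\chi$, so it does not depend on the chart. This proves (\ref{Y}).

Conversely, for any $\chi\in\cV^{2k+1}$ with $k\geq1$ the derivation $Y_\chi$ is nilpotent, and $e^{Y_\chi}\sigma$ is again a Darboux splitting.

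\subsection{Gauge fixing by the even bracket}

We now show that the even bracket removes this freedom completely. Fix a Darboux splitting $\sigma$. For a function $f\in\cV^0$ and a vector field $v\in\cV^1$ consider
\[
\{f,v\}_0-\{f,x^r\}_0\,\nabla_rv .
\]
By the Leibniz rule this expression is independent of the coordinates, is a derivation in $f$, and is linear over $\cV^0$ in $v$. It is thus a tensor in $df$ and $v$. Consequently its contraction
\begin{equation}\label{Phi}
\Phi_\sigma=g^{jl}\,\theta_i\theta_l\,
\big(\{x^i,\theta_j\}_0-\{x^i,x^r\}_0\,\Gamma^s_{rj}\theta_s\big)
\end{equation}
is a well-defined odd function, and $\Phi_\sigma=O(3)$.

Let $\sigma'=\tau\sigma$ with $\tau$ as in (\ref{tau}), (\ref{Y}). The metric and the connection do not change. The even bracket becomes $b'(A,B)=\tau b(\tau^{-1}A,\tau^{-1}B)$. Up to terms of weight at least $2k$,
\[
(b'-b)(A,B)=Yb_{-2}(A,B)-b_{-2}(YA,B)-b_{-2}(A,YB).
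\]
By (\ref{low}), $b_{-2}$ vanishes when either argument is $x^i$. Also $Yx^i=\partial^i\chi$ is even, so its right derivatives are the negatives of its left ones. We obtain
\begin{align*}
(b'-b)(x^i,x^r)&=O(2k),\\
(b'-b)(x^i,\theta_j)&=g_{sj}\,\partial^s\partial^i\chi+O(2k+1).
\end{align*}
We substitute these into (\ref{Phi}) and use $\theta_i\theta_s\partial^s\partial^i\chi=2k(2k+1)\chi$. The result is
\begin{equation}\label{var}
\Phi_{\sigma'}=\Phi_\sigma+2k(2k+1)\,\chi+O(2k+3).
\end{equation}
No derivative of $\chi$ appears in the leading term.

Suppose that $\Phi_\sigma=O(2k+1)$. By (\ref{var}), a suitable $e^{Y_\chi}$ cancels its part of degree $2k+1$. After finitely many steps we reach
\begin{equation}\label{gauge}
\Phi_\sigma=0 .
\end{equation}
If two different Darboux splittings satisfied (\ref{gauge}), then (\ref{var}) would give $\chi=0$, which contradicts $Y\ne0$. Hence the local solutions of (\ref{gauge}) agree on overlaps and define a global splitting.

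Let a local isomorphism preserve both brackets. Its body map is an isometry, because $g$ is defined by the brackets. Transport the splitting by the isomorphism and then by the inverse of the cotangent lift of this isometry. The result is a Darboux splitting that satisfies (\ref{gauge}), so it is the original one. Thus we have proved the following.

\begin{theorem}
A supermanifold with an even and an odd bracket has exactly one Darboux splitting with $\Phi_\sigma=0$. In this splitting, every local isomorphism that preserves both brackets is the cotangent lift of an isometry of $g$.
\end{theorem}

The proof uses no partition of unity, so it holds also in the real-analytic and holomorphic categories. In particular, a complex supermanifold with both an even and an odd holomorphic symplectic form is split.

\section{DYNAMICAL ASPECT OF THE PAIR OF BRACKETS}

\subsection{General solution for the odd formulation}

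We return to (\ref{main}). Put $X=\{\,\cdot\,,H\}_0$. Modulo $\cJ$ this field gives the bosonic equations of motion, that is, a Hamiltonian field $V$ on $M$ with Hamiltonian $H_0=H\bmod\cJ$. On $\cJ/\cJ^2$ it gives the linearized fermionic equations, that is, a lift of $V$ to $F$.

Suppose that an odd formulation exists. The local flow of $X$ \cite{ms} then preserves both brackets. By Theorem 1, $V$ is a Killing field, and in the gauge (\ref{gauge}) the field $X$ is the cotangent lift of $V$:
\begin{equation}\label{lift}
\dot x^i=V^i(x),\qquad \dot\theta_i=-\theta_k\,\partial_iV^k(x).
\end{equation}
In other words, $X$ acts on multivector fields as the Lie derivative $L_V$. Equations (\ref{lift}) are generated in the bracket (\ref{odd}) by
\begin{equation}\label{Hbar}
\bar H=V^i(x)\,\theta_i .
\end{equation}
This is the only odd Hamiltonian, since an odd function with zero Hamiltonian field vanishes.

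Conversely, let some splitting carry $X$ into $L_V$. Pulling back (\ref{odd}) and (\ref{Hbar}), we get an odd formulation. Thus we obtain the general solution of (\ref{main}).

\begin{theorem}
The system $X$ has an odd formulation if and only if some splitting carries $X$ into $L_V$. The odd formulations correspond bijectively to those splittings $\sigma$ with this property for which $\Phi_\sigma=0$. In each of them $V$ is a Killing field of $g$, and $\bar H$ is given by (\ref{Hbar}).
\end{theorem}

Every odd formulation therefore has the form used for hydrodynamics in Section 2.3 of \cite{rev}. It follows from the global odd Lagrangian $\theta_i(\dot x^i-V^i)$. If $\Pi$ is the inverse of a symplectic form $\omega$, the substitution $\theta_i=\omega_{ij}dx^j$ turns (\ref{lift}) into the equations for $x^i$ and $dx^i$, with $\bar H=\pm dH_0$. So the construction by exterior differentiation in Section 2.4 of \cite{rev} is, up to isomorphism, the only way to obtain such dynamics.

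Every Hamiltonian Killing field on $(M,\omega,g)$ does occur, as Nersessian showed \cite{n}. Indeed, the 1-form $\mu=g^{jl}\theta_l(d\theta_j-\Gamma^s_{rj}\theta_sdx^r)$ is invariant under (\ref{lift}). By Cartan's formula, (\ref{lift}) is Hamiltonian for the even symplectic form $\omega+d\mu$.

The condition of Theorem 2 consists of two parts:
\begin{itemize}
\item[(A)] there is an isomorphism $F\cong TM$ that commutes with the flow;
\item[(B)] some identification of $\cO$ with the sections of $\Lambda F$ commutes with the flow.
\end{itemize}
Part (B) does not follow from (A). On $\R^{4|4}$ with the bracket (\ref{even}), take
\[
H=\tfrac12(p_ap_a+q^aq^a)+\theta_1\theta_2+\theta_3\theta_4+\theta_1\theta_2\theta_3\theta_4 .
\]
The quartic term does not affect (A), which holds for the supersymmetric oscillator. At time $2\pi$ the bosonic flow is the identity, while $\theta_1\mapsto\theta_1+2\pi\theta_2\theta_3\theta_4$. This map is not a cotangent lift in any splitting, so the system has no odd formulation near the origin.

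\subsection{Dynamics near a point}

If $V(x_0)\ne0$, there are coordinates near $x_0$ in which $X=\partial/\partial x^1$ \cite{sh}. This field is a cotangent lift, and we recover the local existence theorem of \cite{s}.

Now let $V(x_0)=0$. Denote by $a$ and $c$ the matrices of the linearized equations at $x_0$,
\[
\dot x=ax,\qquad \dot\theta=c\,\theta .
\]
Since $X$ preserves the even bracket, $c$ is skew with respect to $g$. Therefore $c$ is similar to $-c^T$.

Suppose that an odd formulation exists near $x_0$. An isometry fixing $x_0$ is linear in the normal coordinates of $g$, so in these coordinates $V^i=(ax)^i$. Equations (\ref{lift}) become
\begin{equation}\label{lin}
\dot x=ax,\qquad\dot\theta=-a^T\theta .
\end{equation}
Hence $X$ is linear, and $a$ is similar to $-c^T$ and so to $c$. Conversely, suppose that $X$ is linear in some coordinates and that $a$ is similar to $c$. A linear change of the odd coordinates brings the equations to the form (\ref{lin}), which is a cotangent lift. Thus, for any signature of $g$ and for degenerate equilibria as well, we have the following.

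\begin{theorem}
An odd formulation exists near an equilibrium if and only if the equations of motion are linear in some coordinates near it and the matrices $a$ and $c$ are similar.
\end{theorem}

\subsection{Dynamics on the whole phase space}

Let $M$ be connected and let $V$ be complete. The flow $\varphi_t$ of $V$ is \emph{proper} if, for every compact $K\subset M$, the set of $t$ with $\varphi_t(K)\cap K\ne\emptyset$ is bounded. We shall compare the existence of an odd formulation with the following two conditions:
\begin{itemize}
\item[(P)] the flow of $V$ is proper, and $F\cong TM$ as vector bundles;
\item[(T)] the flow of $X$ is a dense one-parameter subgroup of a torus acting on $\cM$, and $F\cong TM$ equivariantly for this torus.
\end{itemize}

We first show that each of them is sufficient. In case (T), part (A) holds by assumption. In case (P), $M$ is a principal $\R$-bundle, so $M\cong\R\times\Sigma$ with $V=\partial/\partial t$. We restrict the isomorphism $F\cong TM$ to $t=0$ and extend it by the flow. This gives (A).

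For (B) we use the standard averaging of an Euler field. By this we mean an even vector field $E$ that acts on each $\cJ^k/\cJ^{k+1}$ as multiplication by $k$. Such fields exist locally, and globally by a partition of unity. In case (T), the average of $E$ over the torus is an invariant Euler field. In case (P), choose a compactly supported function $\rho$ on $\R$ with integral 1, and an even function $\tilde t$ on $\cM$ that reduces to $t$. The integral over all times of the translates of $\rho(\tilde t)E$ by the flow of $X$ is locally an integral over a finite interval. It is again an invariant Euler field.

An Euler field satisfies $E(E-1)\cdots(E-m)=0$. So $\cO$ is the direct sum of its eigensheaves, and the eigensheaf for $k$ maps isomorphically onto $\cJ^k/\cJ^{k+1}$. These isomorphisms respect products. If $E$ is invariant, they commute with the flow. This proves (B).

For necessity we use two facts about the isometry group $G$ of a connected pseudo-Riemannian manifold \cite[Chapters I and II]{kob}. First, $G$ is a Lie group, and the orbit map of an orthonormal frame embeds it as a closed submanifold of the frame bundle. Second, if the metric is definite, $G$ acts properly on $M$.

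Let an odd formulation exist. By Theorem 2, $\varphi_t$ is a one-parameter subgroup of $G$. In any Lie group, such a subgroup is either a closed copy of $\R$ or dense in a torus. In the second case the cotangent lift of the torus action gives (T). In the first case the flow is proper if $g$ is definite, and we get (P). Finally, suppose that $V$ has an equilibrium at which $e^{ta}$ is bounded. A frame at that point has a relatively compact orbit, so the second case occurs for any signature. Thus we arrive at the global criterion.

\begin{theorem}
Let $M$ be connected and $V$ complete. Suppose that $g$ is definite, or that $V$ has an equilibrium at which $e^{ta}$ is bounded for $t\in\R$. Then an odd formulation exists on $\cM$ if and only if (P) or (T) holds.
\end{theorem}

The first hypothesis covers all systems with the bracket (\ref{even}). The second covers all systems whose bosonic Hamiltonian has a non-degenerate minimum. Some hypothesis is needed. The free motion $H_0=\frac12(p_1^2+p_2^2)$ on the 2-torus preserves the indefinite metric $dq^1dp_2-dq^2dp_1$. Its lift has both formulations, but it satisfies neither (P) nor (T).

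For definite $g$ the criterion also applies near any compact connected invariant set $K$. Suppose that an odd formulation exists near $K$. For small $\varepsilon$, the $\varepsilon$-neighbourhood of $K$ is relatively compact. It is invariant, because the flow preserves $K$ and the lengths of paths. The flow on it is complete and not proper, so (T) holds there. In particular, $d\varphi_t$ is bounded along $K$. Hence there is no odd formulation near a periodic orbit with a multiplier off the unit circle, or near an invariant torus whose frequencies vary to first order with the actions.

\subsection{Witten's supersymmetric mechanics}

Let us apply these results to the system of \cite{w,vpst}. It lives on $\R^{2|2}$ with the bracket (\ref{even}) and the Hamiltonian
\[
H=\tfrac12\big(p^2+W(q)^2\big)+W'(q)\,N,\qquad N=\theta_1\theta_2 ,
\]
where $W$ is any smooth function. With $\psi=\theta_1+i\theta_2$ the equations of motion are
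\begin{equation}\label{wit}
\dot q=p,\qquad \dot p=-WW'-W''N,\qquad\dot\psi=-iW'\psi .
\end{equation}
The flow is complete, since $|p|$ is bounded on each trajectory. So Theorem 4 applies. Both $F$ and $TM$ are trivial bundles.

Consider first (P). A proper flow has no equilibria, so $WW'$ vanishes nowhere. Changing the signs of $q$ and $p$ if necessary, we may assume that $U=W^2/2$ satisfies $U'>0$. Suppose that $U$ is bounded. A trajectory that starts at $q=0$ with $p>0$ and energy just below $\sup U$ travels arbitrarily far at bounded speed and then returns. Hence the flow is not proper. Now suppose that $U$ is unbounded. Take a piece of trajectory with both ends in a given compact set. Along it $q$ is bounded above by conservation of energy, and below because $q(t)$ is concave. So $\dot p\le-\delta$ for some $\delta>0$ depending only on the compact set. Since $p$ is bounded, so is the duration, and the flow is proper.

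Now suppose that (T) holds, so that all trajectories are bounded. Then $WW'$ has a zero, since otherwise $\dot p$ would stay away from zero on a bounded trajectory. At every equilibrium $a\ne0$, because $\dot q=p$. By Theorem 3, $c\ne0$ there, which means $W'\ne0$. Every zero of $W'$ would give an equilibrium, so $W'$ vanishes nowhere. If $W$ were bounded in one direction, a trajectory of large energy would escape. Therefore $W$ is a diffeomorphism of $\R$.

Changing the signs of $W$ and $\theta_2$ if necessary, we take $W'>0$. Put
\[
Q=W^{-1},\qquad \nu=1/Q'(0),\qquad z=p+iW(q).
\]
Then $Vz=iW'z$. The bosonic trajectories are the circles $|z|=r$, with periods
\begin{equation}\label{per}
T(r)=\int_0^{2\pi}Q'(r\sin\phi)\,d\phi .
\end{equation}
At time $2\pi/\nu$ the flow is an isometry that fixes the equilibrium and has identity differential there. Hence it is the identity. So $2\pi/(\nu T(r))$ is an integer, and by continuity it equals 1. By the uniqueness of the solution of Abel's integral equation, (\ref{per}) is constant exactly when the even part of $Q'$ is constant. This is the classical condition of isochronicity \cite[\S12]{ll}:
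\begin{equation}\label{isoch}
Q(w)-Q(-w)=2w/\nu .
\end{equation}

It remains to show that (\ref{isoch}) is also sufficient for the full system (\ref{wit}). We construct the odd bracket explicitly. Let $T=2\pi/\nu$. The function $f=W'-\nu$ has zero mean on each trajectory, because $\arg z$ increases by $2\pi$ in a period and $f$ vanishes at $z=0$. Integration by parts shows that the smooth function
\[
\beta=\frac1T\int_0^T t\,(f\circ\varphi_t)\,dt
\]
satisfies $V\beta=W'-\nu$. Put
\[
Z=e^{-i\beta}z,\qquad \Psi=e^{i\beta}\psi .
\]
Then $VZ=i\nu Z$. Since $N\psi=0$, we also have $X\Psi=-i\nu\Psi$.

The map $z\mapsto Z$ is a diffeomorphism of the plane. Indeed, it maps each circle $|z|=r$ bijectively onto itself, with $\arg Z$ growing uniformly in time. Its Jacobian is therefore non-zero for $z\neq0$, and its differential at $z=0$ is a rotation.

For a function $u(q,p)$ put $\tilde u=u-N\{u,\beta\}_0$. We have $XN=0$ and $Xu=Vu+N\{u,W'\}_0$. The Jacobi identity gives
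\[
V\{u,\beta\}_0=\{Vu,\beta\}_0+\{u,W'\}_0 .
\]
Hence $X\tilde u=\widetilde{Vu}$, and in particular $X\tilde Z=i\nu\tilde Z$. Define global real coordinates by $\tilde Z=y^1+iy^2$ and $\Psi=\eta_1-i\eta_2$. In them (\ref{wit}) has the form (\ref{lin}). It is generated by the bracket (\ref{odd}) in the variables $y^i,\eta_i$, with
\[
\bar H=\nu\,(y^1\eta_2-y^2\eta_1).
\]
Thus the classification is complete.

\begin{theorem}
Witten's mechanics has an odd formulation on $\R^{2|2}$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $WW'$ vanishes nowhere and $W$ is unbounded;
\item[(ii)] $W$ is a diffeomorphism of $\R$, and $W^{-1}(w)-W^{-1}(-w)$ is linear in $w$.
\end{itemize}
\end{theorem}

An example of (i) is $W=e^q$. Anharmonic examples of (ii) are given by $W^{-1}(w)=w+\varepsilon\sqrt{1+w^2}$ with $0<|\varepsilon|<1$. For a polynomial $W$, case (i) is impossible, since $WW'$ is zero or has odd degree. If the degree of $W$ exceeds one, case (ii) is impossible too, since a polynomial diffeomorphism of such degree has $W^{-1}(w)=o(|w|)$. So among polynomial superpotentials, only those of degree one have a global odd formulation.

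\section{ALGEBRAIC ASPECT OF THE PAIR OF BRACKETS}

\subsection{Superalgebra of the common symmetries}

In this section both brackets are non-degenerate, $m=2n$, and $M$ is connected. Let $\mathfrak s=\mathfrak s_0\oplus\mathfrak s_1$ be the Lie superalgebra of all vector fields that preserve both brackets. It is finite-dimensional by \cite{kh}. We find its largest possible dimension.

At any point of $M$, the Lie algebra $\mathfrak k=\mathfrak{so}(g)\cap\mathfrak{sp}(\omega)$ is the centralizer in $\mathfrak{so}(g)$ of the invertible skew operator $g^{-1}\omega$. Over $\mathbb C$, the generalized eigenspaces of this operator form pairs that are dual under $g$. An element of $\mathfrak k$ is determined by its action on one space from each pair. The dimensions of these spaces add up to $n$, so $\dim\mathfrak k\le n^2$.

By Theorem 1, $\mathfrak s_0$ embeds in the space of Killing fields that preserve $\omega$. Such a field is determined by its 1-jet at a point. If it vanishes at that point, its derivative there lies in $\mathfrak k$. Hence $\dim\mathfrak s_0\le2n+n^2$.

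Now let $D\in\mathfrak s_1$. In a Darboux splitting write
\[
D\theta_j=\alpha_j(x)+O(2),\qquad Dx^i=k^{is}(x)\theta_s+O(3),\qquad
\{x^i,\theta_j\}_0=C^{is}_j(x)\theta_s+O(3).
\]
We reduce the invariance of $\{\theta_i,\theta_j\}_1$, $\{x^i,x^j\}_1$ and $\{x^i,\theta_j\}_0$ modulo $\cJ$. This gives, respectively,
\begin{equation}\label{oddsym}
\partial_i\alpha_j=\partial_j\alpha_i,\qquad k^{ij}=-k^{ji},\qquad
k^{is}g_{sj}+\Pi^{il}\partial_l\alpha_j=C^{is}_j\alpha_s .
\end{equation}
By the first equation, the field $u^i=\Pi^{il}\alpha_l$ preserves $\omega$. We raise the index $j$ in the third equation and symmetrize. The result is
\[
\nabla_iu_j+\nabla_ju_i=S_{ij},
\]
where $S_{ij}$ is linear in $u$, contains no derivatives of $u$, and has coefficients independent of $D$.

As for the Killing equation, $\nabla_l\nabla_iu_j$ equals $\frac12(\nabla_lS_{ij}+\nabla_iS_{lj}-\nabla_jS_{li})$ plus a curvature term linear in $u$. So $(u,\nabla u)$ obeys a linear ordinary differential equation along every curve, and $u$ is determined by its 1-jet at a point. If $u$ vanishes at that point, then so does $S$, and the derivative of $u$ lies in $\mathfrak k$. The fields $u$ therefore span a space of dimension at most $2n+n^2$.

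The map $D\mapsto u$ is injective. Suppose that $u=0$ and $D\neq0$. Then $\alpha=0$, and the lowest term $D_r$ of $D$ has weight $r\ge1$. The lowest term in the invariance of $\{x^i,\theta_j\}_0$ is $b_{-2}(D_rx^i,\theta_j)=0$, whence $D_rx^i=0$. The invariance of $\{x^i,\theta_j\}_1$ then gives $\partial^iD_r\theta_j=0$. So $D_r=0$, a contradiction.

Both bounds are attained by the flat pair considered in \cite{kn1}. Take $M=\mathbb C^n$ with its standard $g$ and $\Pi$, the odd bracket (\ref{odd}), and
\[
\{x^i,x^j\}_0=\Pi^{ij},\qquad\{x^i,\theta_j\}_0=0,\qquad\{\theta_i,\theta_j\}_0=\delta_{ij}.
\]
The affine Killing fields $u=\Pi\alpha$ that preserve $\omega$ form a space of dimension $n^2+2n$. The cotangent lift of each of them lies in $\mathfrak s_0$. The odd field
\[
D=\alpha_j\,\partial^j-(\partial_su^i)\,\theta_s\,\partial_i
\]
satisfies (\ref{oddsym}) with constant $k^{is}=-\partial_su^i$ and $C=0$. The invariance conditions for the remaining pairs of coordinates hold term by term, so $D\in\mathfrak s_1$. Thus we obtain the sharp bound.

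\begin{theorem}
On a connected supermanifold of dimension $(2n|2n)$ with non-degenerate even and odd brackets, the superalgebra of their common symmetries has dimension at most $\big(n(n+2)\,\big|\,n(n+2)\big)$. This bound is attained.
\end{theorem}

\end{document}
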